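\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\wm}{\mathsf{m}}
\newcommand{\ws}{\mathsf{s}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal regularity for trace formulas]{Optimal regularity for trace formulas and spectral representation of Ruelle zeta functions on Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

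\begin{abstract}
We study transfer operators of super-continuous functions on mixing one-sided topological Markov shifts. We find a necessary and sufficient condition on the decay rate of the variations for the eigenvalues to be always $p$-summable. The same condition characterizes the validity of the trace formulas and of the spectral representation of the Ruelle zeta function. For the class $\var_m(f)^{1/m}=O(r^m)$ it reads $r^{4p}e^{h}<1$, where $h$ is the topological entropy; Nakagawa had proved that $r^{2p}e^{h}<1$ is sufficient. For this class we also determine all the zeta functions that occur, up to polynomial factors, and the optimal decay rate of the eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\bA$ is a zero-one matrix of size $N\ge2$, some power of which has only positive entries. We consider the shift $\sigma_{\bA}$ on
\[
\Sigma_{\bA}^+=\{\omega\in\{1,\dots,N\}^{\N\cup\{0\}}:\bA(\omega_m\omega_{m+1})=1\text{ for all }m\ge0\},
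\]
and write $h>0$ for its topological entropy. For $\phi:\Sigma_{\bA}^+\to\C$, let $\var_m(\phi)$ be the supremum of $|\phi(\omega)-\phi(\omega')|$ over the pairs of points with the same first $m$ coordinates. The space $V$ of \emph{super-continuous functions} consists of those $\phi$ for which $\var_m(\phi)^{1/m}\to0$. Given a sequence with
\begin{equation}\label{eq:theta}
\theta_1\ge\theta_2\ge\cdots\ge0,\qquad\theta_m\to0,
\end{equation}
we put
\[
V(\{\theta_m\})=\{f\in V:\var_m(f)^{1/m}=O(\theta_m)\text{ as }m\to\infty\}.
\]
Every element of $V$ belongs to one of these classes.

The transfer operator and the Ruelle zeta function of $f\in V$ are
\[
(\sL_f\phi)(\omega)=\sum_{\sigma_{\bA}\omega'=\omega}e^{f(\omega')}\phi(\omega'),\qquad
\zeta_f(z)=\exp\Bigl(\sum_{q=1}^\infty\frac{z^q}{q}Z_q(f)\Bigr),
\]
where
\[
Z_q(f)=\sum_{\omega\in\Per_q}\exp\Bigl(\sum_{t=0}^{q-1}f(\sigma_{\bA}^t\omega)\Bigr),\qquad
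\Per_q=\{\omega:\sigma_{\bA}^q\omega=\omega\}.
\]
By \cite{Pollicott}, the non-zero eigenvalues of $\sL_f:V\to V$ have finite algebraic multiplicities and can accumulate only at $0$. We list them with multiplicity, in order of non-increasing modulus, as $\lambda_1(f),\lambda_2(f),\dots$, and complete a finite list with zeros. The eigenvalues enter our proofs only through the following consequence of a theorem of Haydn.

\begin{thm}[{\cite[Corollary 6]{Haydn}; see \cite[Theorem 2]{Nakagawa}}]\label{thm:haydn}
For $f\in V$, the function $\zeta_f(z)^{-1}$ extends to an entire function. Its zeros, counted with multiplicity, are the reciprocals of the non-zero $\lambda_n(f)$.
\end{thm}

One would like to recover $\zeta_f$ itself from the spectrum. This leads to the \emph{trace formula}
\begin{equation}\label{eq:trace}
Z_q(f)=\sum_{n=1}^\infty\lambda_n(f)^q
\end{equation}
and to the product formula
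\begin{equation}\label{eq:product}
\zeta_f(z)^{-1}=\exp\Bigl(-\sum_{q=1}^{k}\frac{z^q}{q}Z_q(f)\Bigr)\prod_{n=1}^\infty E(z\lambda_n(f),k),
\end{equation}
in which $E(z,k)=(1-z)\exp(\sum_{q=1}^kz^q/q)$. For $k=0$, the latter is the \emph{spectral representation} $\zeta_f(z)^{-1}=\prod_n(1-z\lambda_n(f))$. For $p>0$, we say that $f$ has \emph{property} $(\mathrm T_p)$ if
\begin{itemize}
\item $\sum_n|\lambda_n(f)|^p<\infty$,
\item \eqref{eq:trace} holds for every integer $q\ge p$, and
\item \eqref{eq:product} holds for $k=\lceil p\rceil-1$, with locally uniform convergence on $\C$.
\end{itemize}
Locally constant functions have this property for every $p$; see \cite{Pollicott}. Nakagawa extended this as follows.

\begin{thm}[{\cite[Theorem 1.2]{Nakagawa}}]\label{thm:nakagawa}
If $r\in(0,1)$ and $r^{2p}e^h<1$, then every $f\in V(\{r^m\})$ has property $(\mathrm T_p)$.
\end{thm}

Some hypothesis is needed. J\'ez\'equel \cite{Jez1} constructed symbolic systems with explicit zeta functions for which trace formulas fail, and his construction is used in \cite[Appendix A]{Nakagawa} to obtain $f\in V$ with $\sum_n|\lambda_n(f)|=\infty$. These examples do not locate the threshold. Our first main result does so, for every $\bA$, every $p$ and every rate of decay.

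\begin{theorem}\label{thm:main1}
Let $\{\theta_m\}$ satisfy \eqref{eq:theta} and let $p>0$. The following three assertions are equivalent:
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{eq:criterion}
\sum_{j=1}^\infty j^3\max_{j^2\le m<(j+1)^2}e^{hm/2}\,\theta_m^{2p}<\infty.
\end{equation}
\item[(ii)] Every $f\in V(\{\theta_m\})$ has property $(\mathrm T_p)$.
\item[(iii)] $\sum_n|\lambda_n(f)|^p<\infty$ for every real-valued $f$ such that $\var_m(f)^{1/m}\le\theta_m$ for all $m\in\N$.
\end{itemize}
\end{theorem}

For $\theta_m=r^m$, condition \eqref{eq:criterion} becomes
\[
r^{4p}e^h<1.
\]
So the threshold for $p$ in Theorem \ref{thm:nakagawa} can be halved, and the conclusion fails at the new threshold. On the full $2$-shift, for instance, Theorem \ref{thm:nakagawa} gives the spectral representation for $r<2^{-1/2}$, while the exact range is $r<2^{-1/4}$. Theorem \ref{thm:main1} also resolves the critical scale: for $\theta_m=m^{-s}e^{-hm/(4p)}$ with $s\ge0$, condition \eqref{eq:criterion} holds if and only if $s>1/p$.

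Our second main result describes the zeta functions of the class $V(\{r^m\})$. For an entire function $F$, put $M(F,R)=\max_{|z|=R}|F(z)|$.

\begin{theorem}\label{thm:main2}
Let $r\in(0,1)$ and
\begin{equation}\label{eq:rho}
\rho=\frac{h}{4\log(1/r)}.
\end{equation}
For an entire function $F$ with $F(0)=1$, the following two assertions are equivalent:
\begin{itemize}
\item[(i)] $\log M(F,R)=O(R^\rho\log R)$ as $R\to\infty$.
\item[(ii)] $\zeta_f(z)^{-1}=P(z)F(z)$ for some $f\in V(\{r^m\})$ and some polynomial $P$.
\end{itemize}
In \textup{(ii)}, one can take $P$ of degree bounded in terms of $\bA$ only, and one can take $f$ real-valued if $F$ has real Taylor coefficients.
\end{theorem}

The factor $P$ cannot be omitted in general. For example, if $\tr\bA=0$, then the coefficient of $z$ in $\zeta_f(z)^{-1}$ vanishes for every $f$.

\begin{corollary}\label{cor:main}
Let $r\in(0,1)$ and let $\rho$ be as in \eqref{eq:rho}.
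\begin{itemize}
\item[(i)] Every $f\in V(\{r^m\})$ satisfies $|\lambda_n(f)|=O\bigl((n^{-1}\log n)^{1/\rho}\bigr)$.
\item[(ii)] Some real-valued $f\in V(\{r^m\})$ satisfies $|\lambda_n(f)|\asymp(n^{-1}\log n)^{1/\rho}$ for $n\ge2$.
\item[(iii)] Let real numbers $\delta_q$ be given for the integers $1\le q\le\rho$. There is a real-valued $f\in V(\{r^m\})$ with only finitely many non-zero eigenvalues such that
\[
Z_q(f)-\sum_n\lambda_n(f)^q=\delta_q,\qquad1\le q\le\rho.
\]
\end{itemize}
\end{corollary}

By (iii), the trace formula can fail for every $q\le\rho$ even when its right-hand side is a finite sum.

Theorem \ref{thm:nakagawa} is proved in \cite{Nakagawa} by estimating approximation numbers of $\sL_f$. We use the same locally constant approximations, but we estimate the determinant directly, after removing a strictly triangular part of $\sL_f$. This splitting is a symbolic version of the nuclear power decomposition of Baladi and Tsujii \cite{BT}, which J\'ez\'equel \cite{Jez2} used to bound determinants of ultradifferentiable circle maps. The passage from the growth of a determinant to trace formulas is classical function theory, and is treated systematically in \cite{Jez1}.

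For the converse statements we embed weighted graphs in $\Sigma_{\bA}^+$. We expand $Z_q(f)$ over marked occurrences of words, as in the cluster method of Goulden and Jackson \cite{GJ}; see \cite{Lind,Cheriyath} for related work on forbidding words in shifts of finite type. Prescribing Taylor coefficients through a renewal structure is an idea found in \cite{PP,Jez1}. The additional ingredient here is a signed family of words in which all unwanted overlaps cancel, although there are about $e^{hk}$ available overlaps of each length $k$. A perturbation of size $r^{m^2}$ on words of length $m$ which overlap in $k$ symbols then creates about $(m-k)e^{hk}$ eigenvalues of size $r^{m^2/(m-k)}$. This size is largest near $m=2k$, where it is $r^{4k}$, which explains the factor $4$ in \eqref{eq:rho}.

Section \ref{sec:prelim} collects basic facts. The growth estimates are proved in Section \ref{sec:estimates}, and the embedding of graphs is constructed in Section \ref{sec:graphs}. Theorem \ref{thm:main1} is proved in Section \ref{sec:proof1}, and Theorem \ref{thm:main2} and Corollary \ref{cor:main} in Section \ref{sec:proof2}.

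\section{Preliminaries}\label{sec:prelim}

A word $w=w_0\cdots w_{n-1}$ is \emph{admissible} if $\bA(w_tw_{t+1})=1$ for $0\le t<n-1$. Its length is $|w|=n$, and $[w]$ is the set of points beginning with $w$. Let $L_m$ be the space of functions which depend only on the first $m$ coordinates. The letter $C$ denotes positive constants which may change from line to line.

By the Perron--Frobenius theorem, there is $C_0\ge1$ such that, for all $i,j$,
\begin{equation}\label{eq:PF}
\bA^n(ij)\le C_0e^{hn}\quad(n\ge0),\qquad\bA^n(ij)\ge C_0^{-1}e^{hn}\quad(n\text{ large}).
\end{equation}
In particular, $\dim L_m\le Ce^{hm}$.

Let $\xi$ be the positive vector with $\bA\xi=e^h\xi$ and $\sum_i\xi_i=1$. The formula $\mu([w])=e^{-h(n-1)}\xi_{w_{n-1}}$, for admissible $w$ of length $n$, defines a probability measure with $\int\sL_0\phi\,d\mu=e^h\int\phi\,d\mu$. Since $|\sL_0\phi|^2\le N\sL_0(|\phi|^2)$ and $e^h\le N$, we have
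\begin{equation}\label{eq:L2}
\|\sL_0(g\phi)\|_{L^2(\mu)}\le N\|g\|_\infty\|\phi\|_{L^2(\mu)}
\end{equation}
for continuous $g$ and $\phi$. Let $E_n$ be the orthogonal projection of $L^2(\mu)$ onto $L_n$. It averages over cylinders of length $n$. Hence, for continuous $\phi$,
\begin{equation}\label{eq:En}
\begin{gathered}
\|\phi-E_n\phi\|_\infty\le\var_n(\phi),\qquad\var_m(E_n\phi)\le\var_m(\phi),\\
\max\Re E_n\phi\le\max\Re\phi.
\end{gathered}
\end{equation}

We include a proof of the next classical lemma, because the endpoint $q=p$ matters.

\begin{lemma}\label{lem:entire}
Let $f\in V$, $F=1/\zeta_f$ and $n_f(R)=\#\{n:|\lambda_n(f)|\ge1/R\}$. Then
\begin{equation}\label{eq:jensen}
n_f(R)\le\log M(F,eR).
\end{equation}
Moreover, $f$ has property $(\mathrm T_p)$ whenever
\begin{equation}\label{eq:integral}
\int_1^\infty\frac{\log M(F,R)}{R^{p+1}}\,dR<\infty.
\end{equation}
\end{lemma}

\begin{proof}
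Write $\lambda_n=\lambda_n(f)$. Theorem \ref{thm:haydn} and Jensen's formula give \eqref{eq:jensen}. Assume \eqref{eq:integral}. Then $\int_1^\infty n_f(R)R^{-p-1}dR<\infty$, so $\sum_n|\lambda_n|^p<\infty$. Also $\log M(F,R)=o(R^p)$, by monotonicity.

Take $R$ such that $F$ has no zero on $|z|=R$, and set
\[
F_R(z)=F(z)\prod_{|\lambda_n|>1/R}\frac{1-z/(R^2\overline{\lambda_n})}{1-\lambda_nz}.
\]
This function has no zero in $|z|\le R$, equals $1$ at $0$, and satisfies $|F_R|\le|F|$ on $|z|=R$. By Carath\'eodory's inequality, the $q$-th Taylor coefficient of $\log F_R$ has modulus at most $2R^{-q}\log M(F,R)$. That coefficient equals
\[
\frac1q\Bigl(-Z_q(f)+\sum_{|\lambda_n|>1/R}\bigl(\lambda_n^q-(R^2\overline{\lambda_n})^{-q}\bigr)\Bigr).
\]
With \eqref{eq:jensen}, we obtain
\[
\Bigl|Z_q(f)-\sum_{|\lambda_n|>1/R}\lambda_n^q\Bigr|\le(2q+1)R^{-q}\log M(F,eR).
\]
Letting $R\to\infty$ proves \eqref{eq:trace} for $q\ge p$. For $k=\lceil p\rceil-1$, the product in \eqref{eq:product} converges locally uniformly since $\sum_n|\lambda_n|^{k+1}<\infty$. By \eqref{eq:trace}, the logarithms of the two sides of \eqref{eq:product} have the same Taylor series at $0$.
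\end{proof}

\section{Some estimates for the growth of zeta functions}\label{sec:estimates}

All our upper bounds come from the following inequality.

\begin{proposition}\label{prop:upper}
Let $f\in V$. Put $v_1=1$, $v_m=\var_m(f)$ for $m\ge2$, and $b=Ne^{\max\Re f}$. For $z\in\C$ and $X=1+b|z|$, we have
\begin{equation}\label{eq:upper}
\log|\zeta_f(z)^{-1}|\le\sum_{k=1}^\infty(\dim L_k)\log\Bigl(1+\sum_{m\ge k}v_mX^{m-k+1}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
The right-hand side is at most $\sum_mmv_m(NX)^m$, which is finite.

Suppose first that $f\in L_n$ with $n\ge2$. We work on $L_n$ with the $L^2(\mu)$ norm, and write $\sL$ for the restriction of $\sL_f$ to this space. In the basis of indicator functions of cylinders, $\sL$ is a weighted adjacency matrix of the graph of admissible words of length $n$. Thus $\tr\sL^q=Z_q(f)$ and $\zeta_f(z)^{-1}=\det(I-z\sL)$. By \eqref{eq:L2}, $\|\sL\|\le b$.

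Put $\Delta_1=E_1$ and $\Delta_m=E_m-E_{m-1}$ for $2\le m\le n$. These are mutually orthogonal projections with sum $I$. We have $\sL=U+K$, where
\[
U=\sum_{k<m}\Delta_k\sL\Delta_m,\qquad K=\sum_m\Delta_m\sL E_m.
\]
For $m\ge2$ and $\phi\in L_m$, the function $\sL_0((E_me^f)\phi)$ belongs to $L_{m-1}$, so
\[
\Delta_m\sL\phi=\Delta_m\sL_0\bigl((e^f-E_me^f)\phi\bigr).
\]
Since $\var_m(e^f)\le e^{\max\Re f}v_m$, it follows from \eqref{eq:L2} and \eqref{eq:En} that
\begin{equation}\label{eq:K}
\|\Delta_mK\|\le bv_m.
\end{equation}
This is also true for $m=1$.

The operator $U$ is strictly block triangular. Hence $\Delta_k(I-zU)^{-1}\Delta_m$ vanishes for $m<k$ and equals $\Delta_k$ for $m=k$. For $m>k$, summing over increasing chains from $k$ to $m$ gives
\[
\|\Delta_k(I-zU)^{-1}\Delta_m\|\le\sum_{s=1}^{m-k}\binom{m-k-1}{s-1}(b|z|)^s\le X^{m-k}.
\]
By \eqref{eq:K}, the operator $T=z(I-zU)^{-1}K$ therefore satisfies
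\[
\|\Delta_kT\|\le\sum_{m\ge k}v_mX^{m-k+1}.
\]
Now $I-z\sL=(I-zU)(I-T)$ and $\det(I-zU)=1$. Choose an orthonormal basis adapted to the projections $\Delta_k$. A row of $I-T$ indexed by a vector in the range of $\Delta_k$ has Euclidean norm at most $1+\|\Delta_kT\|$, and there are at most $\dim L_k$ such rows. Hadamard's determinant inequality yields \eqref{eq:upper}.

For general $f$, apply this to $f_n=E_nf$. By \eqref{eq:En}, $\log|\zeta_{f_n}(z)^{-1}|$ is bounded by the right-hand side of \eqref{eq:upper} for $f$. Moreover, $Z_q(f_n)\to Z_q(f)$ for each $q$. By Montel's theorem, $1/\zeta_{f_n}\to1/\zeta_f$ locally uniformly, and \eqref{eq:upper} follows.
\end{proof}

\begin{corollary}\label{cor:growth}
If $f\in V(\{r^m\})$, then $\log M(1/\zeta_f,R)=O(R^\rho\log R)$.
\end{corollary}

\begin{proof}
Put $a=\log(1/r)$ and take $D\ge1$ with $v_m\le D^me^{-am^2}$ for all $m$. For large $X$,
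\[
\sum_{m\ge1}v_mX^m\le\sup_m\,(2DX)^me^{-am^2}\le\exp\frac{(\log(2DX))^2}{4a}\le X^{\kappa-1},
\]
where $\kappa$ is an integer with $\kappa=(\log X)/(4a)+O(1)$. The right-hand side of \eqref{eq:upper} is then at most
\[
C\sum_{k\le\kappa}e^{hk}(\kappa-k+1)\log X+C\sum_{k>\kappa}e^{hk}X^{\kappa-k}\le Ce^{h\kappa}\log X\le CX^\rho\log X.\qedhere
\]
\end{proof}

From now on, $I_j=\{m\in\N:j^2\le m<(j+1)^2\}$.

\begin{lemma}\label{lem:integral}
If \eqref{eq:criterion} holds and $f\in V(\{\theta_m\})$, then $F=1/\zeta_f$ satisfies \eqref{eq:integral}.
\end{lemma}

\begin{proof}
Put $s=\lceil2p\rceil$ and $Y=2X$. Then
\[
\sum_{m\ge k}v_mX^{m-k+1}\le\sup_{m\ge k}v_mY^{m-k+s}.
\]
By Proposition \ref{prop:upper}, it suffices to show that
\begin{equation}\label{eq:goal}
\sum_{j\ge1}\ \sum_{1\le k<(j+1)^2}e^{hk}J_{j,k}<\infty,
\end{equation}
where
\[
J_{j,k}=\int_1^\infty\max_{m\in I_j,\,m\ge k}\log(1+v_mY^{m-k+s})\,\frac{dY}{Y^{p+1}}.
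\]
For $m\in I_j$ with $m\ge k$, write $\ell=m-k+s$. Then $2p\le\ell\le\Lambda_j$, where $\Lambda_j=(j+1)^2+s$. Let $\tau_{j,k}$ be the maximum of $v_m^{1/\ell}$ over these $m$. We have $v_mY^\ell\le(\tau_{j,k}Y)^\ell$. If $\tau_{j,k}>0$, the substitution $t=\tau_{j,k}Y$ gives
\begin{equation}\label{eq:J}
J_{j,k}\le\tau_{j,k}^p\Bigl(\int_0^1t^{p-1}dt+\int_1^\infty\frac{\log2+\Lambda_j\log t}{t^{p+1}}\,dt\Bigr)\le Cj^2\tau_{j,k}^p,
\end{equation}
and this bound is trivial if $\tau_{j,k}=0$. In particular, we may ignore finitely many $j$ in \eqref{eq:goal}.

Set
\[
B_j=\max\Bigl\{j^{-5},\ \max_{m\in I_j}e^{hm/2}v_m^{2p/m}\Bigr\}.
\]
The hypotheses imply $\sum_jj^3B_j<\infty$. For large $j$, we can thus write $B_j=e^{-\beta}$ with $0\le\beta\le5\log j$. Put $x=m-2\ell$. From $v_m^{2p/m}\le e^{-\beta-hm/2}$ and $k=m-\ell+s$, we get
\[
e^{hk}v_m^{p/\ell}\le\exp\Bigl(hs+h(m-\ell)-\frac{hm^2}{4\ell}-\frac{\beta m}{2\ell}\Bigr)
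=e^{hs}B_j\exp\Bigl(-\frac{hx^2+2\beta x}{4\ell}\Bigr).
\]
If $x\ge0$, we discard the term $2\beta x$. If $x<0$, then $\ell>j^2/2$, so $\beta^2/\ell$ is bounded, and we use $hx^2+2\beta x\ge hx^2/2-2\beta^2/h$. In both cases,
\[
e^{hk}v_m^{p/\ell}\le CB_j\exp\Bigl(-\frac{hx^2}{8\Lambda_j}\Bigr).
\]
The number $x=2k-m-2s$ differs from $2k-j^2$ by at most $2j+2s$. Hence
\[
\sum_ke^{hk}\tau_{j,k}^p\le CB_j\sum_{k\in\Z}\exp\Bigl(-\frac{h(2k-j^2)^2}{16\Lambda_j}\Bigr)\le CjB_j.
\]
By \eqref{eq:J}, the $j$-th term of \eqref{eq:goal} is at most $Cj^3B_j$, which is summable.
\end{proof}

\section{Functions associated with weighted graphs}\label{sec:graphs}

By a \emph{weighted graph} we mean a countable directed graph $G$ in which each vertex $i$ has a \emph{level} $k(i)\in\N$, and each edge $e$ has a \emph{length} $\ell(e)\in\N$ and a \emph{weight} $\gamma(e)\in\C$. Loops and multiple edges are allowed, but distinct edges from $i$ to $j$ must have distinct lengths. For an edge $e$ from $i$ to $j$, we put
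\[
m(e)=\ell(e)+k(j).
\]
We also put
\[
Z_q(G)=\sum\ell(e_1)\,\gamma(e_1)\cdots\gamma(e_\nu),
\]
where the sum is over all $\nu\ge1$ and all closed paths $(e_1,\dots,e_\nu)$ with $\ell(e_1)+\dots+\ell(e_\nu)=q$. Under the conditions below, this sum is finite.

\begin{proposition}\label{prop:graph}
There exist $c>0$ and an integer $k_*\ge9$ with $ce^{hk_*}\ge1$, depending only on $\bA$, with the following property. Let $G$ be a weighted graph such that
\begin{itemize}
\item[(G1)] all levels are at least $k_*$, and at most $ce^{hk}$ vertices have level $k$;
\item[(G2)] $\ell(e)\ge k(i)+\max\{k(i),k(j)\}^{1/3}$ for every edge $e$ from $i$ to $j$;
\item[(G3)] $|\gamma(e)|\le2^{-\ell(e)}$ for every edge $e$.
\end{itemize}
Then there is a bounded function $f$ on $\Sigma_{\bA}^+$, real-valued if the weights are real, such that, for all $m,q\in\N$,
\begin{align}
\var_m(f)&\le\sup\{2^{\ell(e)}|\gamma(e)|:m(e)\ge m\},\label{eq:var}\\
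Z_q(f)&=\tr\bA^q+Z_q(G).\label{eq:Z}
\end{align}
Here the supremum of the empty set is $0$.
\end{proposition}

We shall use \eqref{eq:Z} in two situations. Suppose first that $G$ has one loop at each vertex and no other edges. Then, as formal power series,
\begin{equation}\label{eq:loops}
\zeta_f(z)^{-1}=\det(I-z\bA)\prod_e\bigl(1-\gamma(e)z^{\ell(e)}\bigr).
\end{equation}
Suppose next that every closed path visits a distinguished vertex. Let $H(z)$ be the sum of $\prod_t\gamma(e_t)z^{\ell(e_t)}$ over the first-return paths $(e_t)$ at that vertex. Cutting closed paths at their visits to the vertex gives $\sum_qZ_q(G)z^q=zH'(z)/(1-H(z))$, and hence
\begin{equation}\label{eq:renewal}
\zeta_f(z)^{-1}=\det(I-z\bA)\bigl(1-H(z)\bigr).
\end{equation}

To prove the proposition, we need some families of words. A \emph{return word} is a non-empty word $w$ such that $w_0=1$ and $w1$ is admissible. There are $\bA^n(11)$ return words of length $n$. A \emph{syllable} is a return word containing the symbol $1$ only once. Return words are exactly the concatenations of syllables, and the decomposition is unique. By \eqref{eq:PF}, the lengths of the syllables have greatest common divisor $1$, and there are at least two syllables. Fix two distinct syllables $\wa$ and $\wb$. Lengths are always counted in symbols.

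We say that a return word $w$ \emph{occurs at position} $t$ in a two-sided admissible sequence $\omega$ if $\omega_t\cdots\omega_{t+|w|}=w1$. This occurrence occupies the interval $[t,t+|w|)$, and it consists of whole syllables of $\omega$. When we say that occurrences meet or contain one another, we refer to these intervals. An occurrence in a return word $y$ means an occurrence in $y1$.

A \emph{gap word} is a return word whose first and last syllables are $\wa$ and in which $\wb\wb$ does not occur. Two gap words of the same length are
\[
\ws_{+1}=\wa\wb\wa\wa,\qquad\ws_{-1}=\wa\wa\wb\wa.
\]
A \emph{gap} in $\omega$ is an occurrence of a gap word which is immediately preceded and followed by occurrences of $\wb\wb$, called its \emph{walls}. A gap meets no occurrence of $\wb\wb$. Consequently, two gaps which meet coincide.

The number of gap words of length $n$ grows exponentially. Indeed, every large integer is the length of a concatenation $x$ of words of the form $\wa$ or $\mathsf c\wa$, with $\mathsf c$ a syllable, and all the words $\wa\,x\,\ws_{\pm1}\cdots\ws_{\pm1}$ are gap words. So, for a sufficiently large $n_0>|\ws_{+1}|$, we can choose pairwise distinct gap words
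\[
\wm(n,k,k'),\qquad n\ge n_0,\quad1\le k,k'\le n^3,
\]
with $|\wm(n,k,k')|=n$. We call them \emph{marker words}. We take $n_0$ so large that, in addition,
\begin{equation}\label{eq:n0}
2C_0^2\sum_{n\ge n_0}n^9e^{-hn}\le\frac1{2C_0}.
\end{equation}

A return word $y$ is \emph{good} if every occurrence in $y$ of a marker word $\wm$ has at least $|\wm|^3$ symbols of $y$ on each side.

\begin{lemma}\label{lem:good}
For all large $l$, there are at least $e^{hl}/(2C_0)$ good words of length $l$.
\end{lemma}

\begin{proof}
There are $n^6$ marker words of length $n$, and each has at most $2n^3$ forbidden positions. By \eqref{eq:PF}, at most $C_0^2e^{h(l-n)}$ return words of length $l$ contain a given one at a given position. By \eqref{eq:n0}, at most $e^{hl}/(2C_0)$ return words of length $l$ fail to be good. Now use the lower bound in \eqref{eq:PF}.
\end{proof}

Put $d=8|\wb|+2|\ws_{+1}|$ and $c=e^{-hd}/(2C_0)$. Choose $k_*\ge\max\{9,n_0^3\}$ such that $ce^{hk_*}\ge1$ and Lemma \ref{lem:good} applies to all $l\ge k_*-d$.

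Let $G$ satisfy (G1)--(G3). By (G1), we can assign to the vertices $i$ pairwise distinct good words $y_i$ of length $k(i)-d$. The four \emph{vertex words} of $i$ are
\[
u_i(\eta,\eta')=\wb\wb\,\ws_\eta\,\wb\wb\,y_i\,\wb\wb\,\ws_{\eta'}\,\wb\wb,\qquad\eta,\eta'\in\{\pm1\}.
\]
Each has length $k(i)$ and determines $i,\eta,\eta'$. For an edge $e$ from $i$ to $j$, the marker word $\wm_e=\wm(\ell(e)-k(i),k(i),k(j))$ is defined, by (G2). For $\eta=(\eta_1,\dots,\eta_4)\in\{\pm1\}^4$, set
\[
w(e,\eta)=u_i(\eta_1,\eta_2)\,\wm_e\,u_j(\eta_3,\eta_4),\qquad\sgn\eta=\eta_1\eta_2\eta_3\eta_4.
\]
The length of $w(e,\eta)$ is $m(e)$.

A \emph{tile} in $\omega$ is a triple $(t,e,\eta)$ such that $w(e,\eta)$ occurs at position $t$. It occupies the interval of this occurrence. The displayed copies of $\wm_e$, of the four words $\ws_{\pm1}$, and of $y_i,y_j$ are called its \emph{marker}, its \emph{switches} and its \emph{cores}. The marker and the switches are gaps.

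\begin{lemma}\label{lem:tiles}
In any two-sided admissible sequence, the following three assertions hold:
\begin{itemize}
\item[(i)] A tile which meets a gap contains that gap and both its walls.
\item[(ii)] If a tile $o'$ meets the marker of a tile $o\ne o'$, then $o$ lies in a core of $o'$.
\item[(iii)] Distinct tiles begin at distinct positions.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A tile begins and ends with $\wb\wb$, and the gap meets neither of these two occurrences. So the gap lies between them, and at least two syllables of the tile lie on each side of it.

(ii) The marker, switches and cores of $o'$ are separated by occurrences of $\wb\wb$. The marker of $o$ therefore lies in one of these seven pieces. Let its word be $\wm(n,k,k')$. If the piece is a gap, it coincides with the marker of $o$. Since $n>|\ws_{+1}|$, the two tiles then have the same marker. A marker word determines $n,k,k'$, so the tiles occupy the same interval and have the same vertex words. Their edges have the same endpoints and the same length $n+k$, which gives the contradiction $o=o'$. Hence the piece is a core. Cores are good and $k,k'\le n^3$, so this core contains all of $o$.

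(iii) If two distinct tiles began at the same position, one of them would contain the other, and hence its marker. This contradicts (ii), because the first position of a tile is not in its cores.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
By induction on the level of $i$, we define
\begin{equation}\label{eq:eps}
\kappa_i=\prod_{\text{tiles }(t,e',\eta)\text{ in }y_i}\bigl(1+\epsilon_{e'}\sgn\eta\bigr),\qquad
\epsilon_e=\frac{\gamma(e)}{4\kappa_i}\quad\text{for $e$ starting at $i$}.
\end{equation}
The edges $e'$ in the product start at vertices of level less than $k(i)$. By Lemma \ref{lem:tiles} (iii), there are at most $k(i)$ factors. If $|\epsilon_{e'}|\le1/4$ for these edges, then $|\kappa_i|\ge2^{-k(i)}$, and (G2) and (G3) give
\begin{equation}\label{eq:epsbound}
|\epsilon_e|\le\tfrac14\,2^{\ell(e)}|\gamma(e)|\le\tfrac14.
\end{equation}
Thus the induction continues, and \eqref{eq:epsbound} holds for every edge.

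The cylinders $[w(e,\eta)1]$ are pairwise disjoint, again by Lemma \ref{lem:tiles} (iii). With $\Log$ the principal logarithm, define
\[
f=\sum_{e,\eta}\Log(1+\epsilon_e\sgn\eta)\,1_{[w(e,\eta)1]}.
\]
This function is real-valued if the weights are real. The terms with $m(e)<m$ belong to $L_m$. Each of the other terms has modulus at most $2|\epsilon_e|$, and their supports are disjoint. So \eqref{eq:epsbound} implies \eqref{eq:var}.

It remains to prove \eqref{eq:Z}. We regard points of $\Per_q$ as two-sided sequences. A \emph{configuration} is a pair $(\omega,\mathcal S)$, where $\omega\in\Per_q$ and $\mathcal S$ is a set of tiles in $\omega$ which is invariant under translation by $q$. Its weight is the product of $\epsilon_e\sgn\eta$ over the tiles $(t,e,\eta)\in\mathcal S$ with $0\le t<q$. There are finitely many configurations. Expanding the factors $1+\epsilon_e\sgn\eta$ shows that $Z_q(f)$ is their total weight. Those with $\mathcal S=\emptyset$ contribute $\tr\bA^q$.

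\emph{Step 1: cancellation.} Call a switch of a tile $o\in\mathcal S$ \emph{free} if no other tile of $\mathcal S$ meets it. If there is a free switch, select the one with the least non-negative position, and let $o$ be its tile. Exchange $\ws_{+1}$ and $\ws_{-1}$ at this switch and at all its translates by $q\Z$; these are distinct gaps, hence disjoint. Change the corresponding sign in $o$ and in its translates.

The new sequence is admissible and $q$-periodic. Each altered switch meets only its own tile of $\mathcal S$, and still begins with the symbol $1$, so we obtain a configuration. The intervals occupied by the tiles of $\mathcal S$ and by their switches are unchanged. Hence the operation is an involution. It changes the sign of exactly one factor of the weight. The configurations with a free switch therefore have total weight $0$.

\emph{Step 2: the remaining configurations.} Suppose that $\mathcal S\neq\emptyset$ and that no switch is free. Call a tile of $\mathcal S$ \emph{outer} if it does not lie in a core of another tile of $\mathcal S$. The lengths of the tiles in $\mathcal S$ are bounded, so every other tile lies in a core of an outer one. By Lemma \ref{lem:tiles} (ii), the marker of an outer tile meets no other tile of $\mathcal S$.

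List the outer tiles as $(o_n)_{n\in\Z}$ in the order of their markers, and let $W_n$ be the interval between the markers of $o_{n-1}$ and $o_n$. The right vertex word of $o_{n-1}$ occupies an initial segment of $W_n$, the left vertex word of $o_n$ occupies a final segment, and no other outer tile meets $W_n$.

Consider the first switch of $o_{n-1}$ after its marker. It is met by another tile of $\mathcal S$, which is outer or lies in a core of an outer tile. The cores of $o_{n-1}$ do not meet this switch, so $o_n$ must meet it. By Lemma \ref{lem:tiles} (i), $o_n$ contains its left wall, which is the beginning of $W_n$. Thus the left vertex word of $o_n$ fills $W_n$. The same argument, applied to the last switch of $o_n$ before its marker, shows that the right vertex word of $o_{n-1}$ fills $W_n$. The two vertex words are therefore equal. It follows that
\[
\omega=\cdots u^{(1)}\wm_{e_1}u^{(2)}\wm_{e_2}u^{(3)}\cdots,
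\]
where $(e_n)$ is a path in $G$, the word $u^{(n)}$ is a vertex word of the initial vertex $i_n$ of $e_n$, and $o_n$ is the displayed occurrence of $u^{(n)}\wm_{e_n}u^{(n+1)}$.

\emph{Step 3: summation.} Choose the numbering so that position $0$ lies in the block $u^{(1)}\wm_{e_1}$. Translation by $q$ raises the index by some $\nu\ge1$. The configuration is determined by the following data:
\begin{itemize}
\item a closed path $(e_1,\dots,e_\nu)$ of total length $q$;
\item the place of position $0$ in the first block, for which there are $\ell(e_1)$ choices;
\item the signs in $u^{(1)},\dots,u^{(\nu)}$, for which there are $4^\nu$ choices;
\item a set of tiles in each of $y_{i_1},\dots,y_{i_\nu}$.
\end{itemize}
Conversely, any such data define a configuration whose outer tiles are the displayed ones. It has no free switch, since each vertex word is shared by two outer tiles and all other tiles lie inside outer ones. So this correspondence is a bijection.

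Each sign appears in two consecutive outer tiles, so the outer tiles contribute the factor $\epsilon_{e_1}\cdots\epsilon_{e_\nu}$ to the weight. Summing over the sets of tiles in $y_{i_n}$ gives the factor $\kappa_{i_n}$. By \eqref{eq:eps}, the total weight attached to the closed path is
\[
\ell(e_1)\prod_{n=1}^\nu4\kappa_{i_n}\epsilon_{e_n}=\ell(e_1)\prod_{n=1}^\nu\gamma(e_n).
\]
This proves \eqref{eq:Z}.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}

In this section and the next, $c$ and $k_*$ are the constants of Proposition \ref{prop:graph}.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Lemmas \ref{lem:integral} and \ref{lem:entire} show that (i) implies (ii), and (ii) clearly implies (iii). We assume that (i) fails and disprove (iii). In this case all $\theta_m$ are positive.

Let $B_j=\max_{m\in I_j}e^{hm/2}\theta_m^{2p}$, and let $m_j\in I_j$ attain the maximum. The series $\sum_jj^3\min\{1,B_j\}$ diverges. So there is a set $\mathcal J$ of positive integers, all of the same parity, with
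\begin{equation}\label{eq:diverge}
\sum_{j\in\mathcal J}j^3\min\{1,B_j\}=\infty.
\end{equation}
For $j\in\mathcal J$, set
\[
\mathcal K_j=\{k\in\Z:j<m_j-2k\le2j\}.
\]
Then $\lfloor j/2\rfloor\le\#\mathcal K_j\le j$, and $j^2-2j\le2k<j^2+j$ for $k\in\mathcal K_j$. By the parity condition, the sets $\mathcal K_j$ are pairwise disjoint. After removing finitely many elements from $\mathcal J$, we may assume that $j\ge2$, $\theta_{m_j}\le1$ and $k_*\le k\le j^3$ for all $j\in\mathcal J$ and $k\in\mathcal K_j$.

For each such $j$ and $k$, take $\lfloor ce^{hk}\rfloor$ vertices of level $k$. Attach to each of them one loop $e$ with
\[
\ell(e)=m_j-k,\qquad\gamma(e)=2^{-\ell(e)}\theta_{m_j}^{m_j}.
\]
This graph satisfies (G1)--(G3), and $m(e)=m_j$. Let $f$ be the real-valued function given by Proposition \ref{prop:graph}. By \eqref{eq:var},
\[
\var_m(f)\le\sup_{j\in\mathcal J,\ m_j\ge m}\theta_{m_j}^{m_j}\le\theta_m^m,\qquad m\in\N.
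\]
For $R\ge1$, we have
\[
\sum_e|\gamma(e)|R^{\ell(e)}\le c\sum_{j\in\mathcal J}j\,(e^hR\,\theta_{m_j})^{m_j}<\infty.
\]
Hence the product in \eqref{eq:loops} converges locally uniformly on $\C$, and Theorem \ref{thm:haydn} allows us to read off the eigenvalues from it.

Fix $j\in\mathcal J$ and $k\in\mathcal K_j$, and write $m=m_j$ and $x=m-2k$. Each loop at level $k$ has length $\ell=(m+x)/2\ge j^2/2$ and contributes $\ell$ eigenvalues of modulus $\theta_m^{m/\ell}/2$. Since $x>0$ and $x^2\le4j^2\le4m$,
\[
e^{hk}\theta_m^{pm/\ell}=B_j^{m/(m+x)}\exp\Bigl(-\frac{hx^2}{2(m+x)}\Bigr)\ge e^{-2h}\min\{1,B_j\}.
\]
There are at least $ce^{hk}/2$ loops at level $k$. Summing over $k$ and $j$, we find
\[
\sum_n|\lambda_n(f)|^p\ge2^{-p-2}ce^{-2h}\sum_{j\in\mathcal J}\lfloor j/2\rfloor\,j^2\min\{1,B_j\}.
\]
By \eqref{eq:diverge}, the right-hand side is infinite.
\end{proof}

\section{Proofs of Theorem \ref{thm:main2} and Corollary \ref{cor:main}}\label{sec:proof2}

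\begin{proof}[Proof of Theorem \ref{thm:main2}]
If (ii) holds, then $P(0)=1$, so $|P|$ is bounded away from $0$ outside a disc. Thus (i) follows from Corollary \ref{cor:growth}.

Assume (i). Take $\lfloor ce^{hk}\rfloor$ vertices of each level $k\ge k_*$, and number them $1,2,\dots$ in order of non-decreasing level. Put
\[
\ell_i=k(i)+\bigl\lceil\sqrt{k(i)}\,\bigr\rceil,\qquad s_i=\ell_1+\dots+\ell_i,\qquad\alpha_i=\tfrac12r^{4k(i)},
\]
and $s_0=0$. We have $k(i+1)\le k(i)+1$ and, since $k_*\ge9$,
\begin{equation}\label{eq:lengths}
\ell_i+\ell_{i+1}\le4k(i).
\end{equation}
Counting the vertices of level $k(i)-1$ when $k(i)>k_*$, we also see that
\begin{equation}\label{eq:si}
k(i)e^{hk(i)}\le Cs_i\qquad\text{for all }i.
\end{equation}

Let $Q$ be the sum of the terms of degree less than $s_1$ in the Taylor series of $1/F$ at $0$. Then
\[
Q(z)F(z)=1+\sum_{n\ge s_1}c_nz^n,
\]
and $QF$ also satisfies the growth condition (i). Let $s_i\le n<s_{i+1}$, and take $R=r^{-4k(i)}$. Then $R^\rho=e^{hk(i)}$, so \eqref{eq:si} gives $\log M(QF,R)\le Cn$. By Cauchy's estimate, $|c_n|\le e^{Cn}r^{4k(i)n}$. We can therefore fix $t>0$ such that
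\begin{equation}\label{eq:cn}
|c_n|t^{-n}\le\alpha_i^n\qquad\text{whenever }s_i\le n<s_{i+1}.
\end{equation}

We give each vertex $i$ the following outgoing edges:
\begin{itemize}
\item a \emph{forward edge} to $i+1$, of length $\ell_i$ and weight $\alpha_i^{\ell_i}$;
\item for each $n$ with $s_i\le n<s_{i+1}$, a \emph{backward edge} to the vertex $1$, of length $n-s_{i-1}$ and weight $-c_nt^{-n}\big/\prod_{j<i}\alpha_j^{\ell_j}$.
\end{itemize}
Condition (G1) holds by construction. Every edge from $i$ has length at least $\ell_i$, and $\sqrt k\ge(k+1)^{1/3}$ for $k\ge9$, so (G2) holds. Since $\alpha_j\ge\alpha_i$ for $j<i$, \eqref{eq:cn} shows that every edge $e$ from $i$ satisfies $|\gamma(e)|\le\alpha_i^{\ell(e)}$, that is,
\begin{equation}\label{eq:weights}
2^{\ell(e)}|\gamma(e)|\le r^{4k(i)\ell(e)}.
\end{equation}
In particular, (G3) holds. Let $f$ be given by Proposition \ref{prop:graph}.

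To estimate the variations of $f$, consider an edge $e$ from $i$, and write $k=k(i)$, $\ell=\ell(e)$ and $m=m(e)$. For a forward edge, $\ell+k\le m\le\ell+k+1$, and so
\begin{equation}\label{eq:forward}
m^2-4k\ell\le(\ell-k)^2+2(\ell+k)+1\le Cm.
\end{equation}
For a backward edge, $m=\ell+k_*$, and $\ell\le4k$ by \eqref{eq:lengths}. Hence
\[
m^2-4k\ell\le m^2-\ell^2\le2k_*m.
\]
It follows from \eqref{eq:var} and \eqref{eq:weights} that $\var_m(f)\le r^{m^2-Cm}$ for all large $m$. Thus $f\in V(\{r^m\})$.

Every closed path visits the vertex $1$. The first-return paths at this vertex have the lengths $n\ge s_1$, each exactly once, and the path of length $n$ has weight $-c_nt^{-n}$. By \eqref{eq:renewal},
\[
\zeta_f(z)^{-1}=\det(I-z\bA)\,Q(z/t)\,F(z/t).
\]
As $\zeta_{f+\log t}(z)=\zeta_f(tz)$, the function $f+\log t$ satisfies (ii) with
\[
P(z)=\det(I-tz\bA)\,Q(z).
\]
The degree of $P$ is less than $N+s_1$, which depends only on $\bA$. If $F$ has real coefficients, then all the weights are real, and so is $f+\log t$.
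\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) We need only consider large $n$ with $|\lambda_n(f)|\ge n^{-1/\rho}$. For such $n$, \eqref{eq:jensen} and Corollary \ref{cor:growth} give
\[
n\le n_f\bigl(|\lambda_n(f)|^{-1}\bigr)\le C|\lambda_n(f)|^{-\rho}\log n,
\]
which is the desired bound.

(ii) For each $k\ge k_*$, take $\lfloor ce^{hk}\rfloor$ vertices of level $k$. Attach to each a single loop of length $\ell=k+\lceil\sqrt k\,\rceil$ and weight $(r^{4k}/2)^\ell$. Conditions (G1)--(G3) hold, and so do \eqref{eq:weights} and \eqref{eq:forward}. Proposition \ref{prop:graph} therefore gives a real-valued $f\in V(\{r^m\})$ satisfying \eqref{eq:loops}. The product converges locally uniformly, since $\sum_ke^{hk}(r^{4k}R)^{k+\lceil\sqrt k\,\rceil}<\infty$ for every $R>0$.

Apart from the non-zero eigenvalues of $\bA$, the non-zero eigenvalues of $\sL_f$ thus form groups indexed by $k\ge k_*$. The $k$-th group has $\asymp ke^{hk}$ members, all of modulus $r^{4k}/2=e^{-hk/\rho}/2$. For large $k$, their indices satisfy $n\asymp ke^{hk}$, so that $e^{hk}\asymp n/\log n$. This proves (ii).

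(iii) Apply Theorem \ref{thm:main2} to $F(z)=\exp(-\sum_{1\le q\le\rho}\delta_qz^q/q)$. We obtain a real-valued $f\in V(\{r^m\})$ with $1/\zeta_f=PF$. Since $F$ has no zeros, Theorem \ref{thm:haydn} shows that only finitely many $\lambda_n(f)$ are non-zero and that $P(z)=\prod_n(1-z\lambda_n(f))$. Comparing the Taylor coefficients of the logarithms of $1/\zeta_f$ and $PF$ completes the proof.
\end{proof}

\end{document}
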